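\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{itemsep=0pt,parsep=0pt}
\usepackage[ruled,vlined,linesnumbered,noend]{algorithm2e}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\swor}{\textnormal{\textsc{SWOR-Sliwin}}}
\newcommand{\Draw}{\textnormal{\textsc{Draw}}}
\newcommand{\Sample}{\textnormal{\textsc{Sample}}}
\newcommand{\Unif}{\textnormal{\texttt{UniformSample}}}
\newcommand{\opinsert}{\textnormal{\texttt{insert}}}
\newcommand{\opsample}{\textnormal{\texttt{sample}}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{Pr}}

\title{Parallel Sliding-Window Sampling, Simplified}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
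  This paper revisits sampling without replacement from a sliding window over a
  stream that arrives in minibatches. Tangwongsan and Tirthapura showed that,
  for samples of size up to $s$ and windows of size up to $W$, there is a data
  structure with $O(s+s\log(W/s))$ space and insertion work that produces $q$
  samples in $O(q)$ work, both operations having depth $O(\log W)$. We give a
  short, self-contained proof. Our structure keeps the elements that lie on
  some randomly shifted arithmetic progressions, so an insertion only copies
  elements. A query uses these progressions to supply the random choices of a
  Fisher--Yates shuffle. The space and insertion bounds now hold in the worst
  case, and insertion has constant depth.
\end{abstract}

\section{Introduction}

Suppose that a stream is delivered as a sequence of arrays, called minibatches,
and that each array is available only until it has been processed. Between
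deliveries, a user may name a window size $w\le W$ and a sample size $q\le s$,
and ask for $q$ distinct elements drawn uniformly from the last $w$ arrivals.
The window is too large to store. A minibatch may be so large that even reading
all of it is too expensive, and we would like to process it in parallel.

Tangwongsan and Tirthapura~\cite{TT19} solved this problem with small memory,
logarithmic depth, and an insertion cost that does not grow with the minibatch.
Their proof has several layers. It runs reservoir sampling backward in time,
speeds up the one-element case with random skips, and extends this to $s$
elements by oversampling along $s$ tracks and then rejecting. It sorts the
survivors into bins with prefix maxima, and thins them again at each arrival.
Along the way it imports parallel semisorting, parallel random permutation, and
a Chernoff bound. We know of no simpler proof of their theorem in the
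literature.

\subsection{Our Contributions}

We prove the same theorem with a different data structure.

\smallskip
\noindent\emph{$\rhd$~A Simpler Proof.}
The construction in~\cite{TT19} maintains a distribution that serves all window
sizes at once, and must restore it whenever the elements age. We store
something that aging does not disturb: a uniformly random residue class modulo
$m$. Such a class yields a uniform element of \emph{any} $m$ consecutive
positions. Every interval of length between $m$ and $2m$ is a union of two
intervals of length $m$, and two \textbf{if}-statements turn samples of the two
pieces into an exactly uniform sample of the union. Doubling values of $m$
therefore suffice. What remains is to make the $q$ samples distinct, which the
query does by evaluating $q$ steps of the Fisher--Yates shuffle in parallel.
One inequality controls both the work and the depth of this step. None of the
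machinery listed above is used, and no outside result is needed.

\smallskip
\noindent\emph{$\rhd$~Worst-Case Space and Insertion.}
The structure is an array of fixed size, and an insertion is one deterministic
parallel loop. The space and insertion bounds, which are expectations
in~\cite{TT19}, thus hold always. Minibatches and windows with fewer than $s$
elements are covered by the same proof.

\subsection{Related Work}

Keeping a fixed residue class is \emph{periodic sampling}, the elementary method
for one fixed window size described by Babcock, Datar, and
Motwani~\cite{BDM02}. Its known weakness is that it correlates the samples of
different windows. The theorem of~\cite{TT19} makes no claim about such
correlations, but Section~\ref{sec:indep} shows that a constant-factor overhead
makes disjoint windows independent.

Besides~\cite{TT19}, the closest work is that of Braverman, Ostrovsky, and
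Zaniolo~\cite{BOZ09}, who obtain worst-case space bounds for sequential window
sampling. We take from them the idea of storing the newest elements explicitly
and running $s$ independent one-element samplers, the $j$-th of which ignores
the newest $j-1$ elements. Our replacement step is also a relative of their rule
for replacing an expired sample. They insert elements one at a time and combine
the $s$ samples sequentially. Tao, Hu, and Qiao~\cite{THQ17} give a sequential
window sampler with constant worst-case time per arriving element.

Covering an interval by two overlapping intervals of a standard length is
familiar from range-minimum queries~\cite{BF00}. The shuffle is
classical~\cite{Dur64}. Ting~\cite{Ting21} describes a sequential sparse version
using a hash table, and Shun et al.~\cite{SGBFG15} show that the dependences
among its swaps have logarithmic depth. Section~\ref{sec:multi} is a sparse
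parallel variant in the same spirit, for which we give a direct proof.

\section{Preliminaries and Notation}

Write $[a..b]=\{a,a+1,\dots,b\}$ and $[n]=[1..n]$; logarithms are base $2$. The
newest element of the stream has \emph{age} $1$, the one before it has age $2$,
and so on. The \emph{window} of size $w$ consists of the elements with ages in
$[w]$. For a minibatch $B$, we write $B[-g]$ for its $g$-th newest element. A
\emph{$q$-permutation} of a set is a sequence of $q$ distinct members of it. As
usual, the minibatches and queries do not depend on the algorithm's random
choices.

We use the work-depth model of~\cite{TT19}. Work counts operations, and depth
counts parallel steps. Concurrent reads are allowed, and among simultaneous
writes to a cell an arbitrary one succeeds. The iterations of a parallel loop
run in lockstep.\footnote{Each of our operations starts a constant number of
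  parallel loops, so charging logarithmic depth for starting a loop would add
  only $O(\log W)$.} Integer arithmetic, including remainders and
$\lfloor\log x\rfloor$, takes constant time. So does $\Unif(a,b)$, which returns
a fresh uniform member of $[a..b]$. An element or an integer occupies one unit
of space. A depth bound $O(\log W)$ holds \emph{with high probability}
(\textbf{whp}) if, for every constant $c$, it holds with probability at least
$1-W^{-c}$, the hidden constant depending on $c$.

\section{Parallel Sampling from a Sliding Window}
\label{sec:main}

Fix a maximum window size $W\ge2$ and a maximum sample size $s\in[W]$. The task
\swor{} asks for two operations. The first, $\opinsert(B)$, appends a minibatch
$B$ to the stream. The second, $\opsample(q,w)$ with $q\le s$ and $q\le w\le W$,
returns a uniformly random $q$-permutation of the window of size $w$. We assume
that at least $w$ elements have arrived; otherwise, lower $w$ to the length of
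the stream.

\begin{theorem}
  \label{thm:main}
  \swor{} can be solved in $O(s+s\log(W/s))$ worst-case space so that
  \begin{enumerate}[topsep=2pt,label=(\roman*)]
  \item initialization, and $\opinsert(B)$ for $B$ of any size, take
    $O(s+s\log(W/s))$ work and $O(1)$ depth in the worst case; and
  \item $\opsample(q,w)$ takes $O(q)$ expected work, and $O(\log W)$ depth both
    in expectation and \textbf{whp}.
  \end{enumerate}
\end{theorem}

This contains the main theorem of~\cite{TT19}, whose proof likewise bounds the
query work in expectation and the query depth \textbf{whp}. We first say what is
stored, then how to draw one element and how to draw $q$, and finally how to
insert.

\subsection{Storing Samples in Combs}

A \emph{comb} with period $m$ and length $c$ consists of an offset $a\in[m]$ and
an array holding the elements with ages
\[
  a,\ a+m,\ \dots,\ a+(c-1)m .
\]
These ages, its \emph{teeth}, are exactly the members of $[cm]$ congruent to $a$
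modulo $m$. We imagine the stream to be preceded by dummy elements, so that
every age is defined; dummies lie outside every query window. The data structure
consists of
\begin{itemize}[topsep=2pt]
\item a \emph{buffer} holding the ages in $[2s]$, which is a comb with period
  $1$ and length $2s$; and
\item two combs $C_{j,m}$ and $C'_{j,m}$ of length $3$, for each $j\in[s]$ and
  each period $m\in\{s,2s,4s,\dots\}\cap[W]$.
\end{itemize}
We maintain the following invariant.
\begin{equation}
  \text{The offsets are independent, and a comb with period $m$ has its offset
    uniform on $[m]$.}
  \tag{$*$}\label{eq:inv}
\end{equation}
Any $m$ consecutive ages in $[3m]$ include exactly one tooth of $C_{j,m}$, and
by~\eqref{eq:inv} this tooth is uniform among them. It is found with one
remainder operation. The same holds for $C'_{j,m}$.

\subsection{Single-Element Sampler}

Algorithm~\ref{alg:draw} produces a uniform age in $[j..w]$ whose element is
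stored. It starts from a uniform age, whose element is probably not stored, and
exchanges it for a tooth without changing its distribution.

\begin{algorithm}[ht]
  \caption{$\Draw(j,w)$ --- a stored age, uniform on $[j..w]$}
  \label{alg:draw}
  $u\gets\Unif(j,w)$\;
  \If{$w>2s$}{
    $m\gets$ the largest of $s,2s,4s,\dots$ that is at most $w-j+1$\;
    $I\gets[w-m+1..w]$; \quad $I'\gets[j..j+m-1]$\;
    \lIf{$u\in I$}{$u\gets$ the tooth of $C_{j,m}$ in $I$}
    \lIf{$u\in I'$}{$u\gets$ the tooth of $C'_{j,m}$ in $I'$}
  }
  \Return{$u$}\;
\end{algorithm}

\begin{lemma}
  \label{lem:draw}
  Let $r_j=\Draw(j,w)$ for $j\in[q]$. Then $r_1,\dots,r_q$ are independent, and
  $r_j$ is uniform on $[j..w]$. The age $r_j$ and its element are obtained in
  $O(1)$ time.
\end{lemma}

\begin{proof}
  If $w\le2s$, the buffer holds the whole window and the claim is immediate.
  Otherwise, $L=w-j+1$ satisfies $s<L\le W$. So $m$ is one of our periods, and
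  $m\le L<2m$. It follows that $I\cup I'=[j..w]$ and that $w<2m+s\le3m$. Hence
  both teeth exist.

  Suppose that $u$ is uniform on $[j..w]$ and that, if it lies in $I$, we
  replace it by an independent uniform member of $I$. An age outside $I$ keeps
  its probability $1/L$, and an age inside $I$ gets probability
  $(m/L)(1/m)=1/L$. Thus $u$ is still uniform after line~5. It is also
  independent of the offset of $C'_{j,m}$, so the same argument applies to
  line~6.

  Because $I$ and $I'$ cover $[j..w]$, at least one replacement takes place. The
  result is therefore a tooth, and its element is stored. Finally, different
  values of $j$ use different combs and different calls to \Unif{}, which gives
  independence.
\end{proof}

\subsection{Multiple-Element Sampler}
\label{sec:multi}

The ages $r_1,\dots,r_q$ may repeat, but they are just the random choices that
the Fisher--Yates shuffle needs. Imagine an array $A=\langle1,2,\dots,w\rangle$,
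and for $j=1,\dots,q$ in turn, swap $A[j]$ with $A[r_j]$. Swap $j$ moves into
cell $j$ a uniform choice among the $w-j+1$ values not yet selected, and later
swaps leave that cell alone. So $A[1..q]$ ends up a uniformly random
$q$-permutation of $[w]$.

Algorithm~\ref{alg:sample} computes this outcome without building $A$, by
tracing each output back through the swaps. Here the maximum of an empty set is
$0$.

\begin{algorithm}[ht]
  \caption{$\Sample(q,w)$ --- a uniform $q$-permutation of the window}
  \label{alg:sample}
  \For{$j\in[q]$ \textbf{\upshape in parallel}}{
    $r_j\gets\Draw(j,w)$, and add $j$ to list number $r_j\bmod q$\;
  }
  \For{$j\in[q]$ \textbf{\upshape in parallel}}{
    $f(j)\gets\max\{i<j: r_i=r_j\}$, by scanning list $r_j\bmod q$\;
    $h(j)\gets\max\{i<j: r_i=j\}$, by scanning list $j\bmod q$\;
  }
  \For{$j\in[q]$ \textbf{\upshape in parallel}}{
    $y_j\gets r_j$; \quad $i\gets f(j)$\;
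    \lWhile{$i\ne0$}{$y_j\gets i$; \quad $i\gets h(i)$}
  }
  \Return{\textnormal{the elements with ages $y_1,\dots,y_q$}}\;
\end{algorithm}

\begin{lemma}
  \label{lem:correct}
  $\Sample(q,w)$ returns a uniformly random $q$-permutation of the window of
  size $w$, using only stored elements.
\end{lemma}

\begin{proof}
  For $p\ge t$, let $V(p,t)$ be the content of cell $p$ just before swap $t$. A
  swap $i<t$ touches cell $p$ only if $r_i=p$. Hence $V(p,t)=p$ if there is no
  such $i$, and otherwise $V(p,t)=V(i,i)$ for the largest such $i$. The final
  value of $A[j]$ is $V(r_j,j)$, and lines~7--8 unroll this recurrence. So
  $(y_1,\dots,y_q)=A[1..q]$. Each $y_j$ either equals $r_j$, whose element is
  stored by Lemma~\ref{lem:draw}, or lies in $[q]$, in which case its element is
  in the buffer.
\end{proof}

\paragraph{Cost Analysis.}
The $q$ linked lists, initially empty, are filled in rounds. In a round, every
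index not yet added reads the head of its list and then tries to overwrite the
head with itself. The winner links itself to the previous head and stops. A list
with $\ell$ members is built in $\ell$ rounds and $O(\ell^2)$ work.

\begin{lemma}
  \label{lem:cost}
  $\Sample(q,w)$ takes $O(q)$ space, $O(q)$ expected work, and $O(\log W)$ depth
  both in expectation and \textbf{whp}.
\end{lemma}

\begin{proof}
  The space bound is clear. Since $r_i$ is uniform on $w-i+1\ge q-i+1$
  consecutive integers, every residue $b$ satisfies
  \begin{equation}
    \label{eq:key}
    \Prob[r_i\equiv b \pmod q]\ \le\ \frac1q+\frac1{w-i+1}\ \le\ \frac2{q-i+1}.
  \end{equation}

  \emph{Work.} Let $\ell_b$ be the length of list $b$. Building and scanning the
  lists costs $O(q+\sum_b\ell_b^2)$. By~\eqref{eq:key} and independence,
  \[
    \E\sum_b\ell_b^2
    \ =\ q+2\sum_{i<j}\Prob[r_i\equiv r_j \pmod q]
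    \ \le\ q+2\sum_{i=1}^q\frac{2(q-i)}{q-i+1}\ \le\ 5q .
  \]
  Each \textbf{while}-loop visits a decreasing sequence of indices in $[q]$. Two
  loops that visited the same index would end with the same output, whereas the
  $y_j$ are distinct. So the loops make at most $q$ visits in total.

  \emph{Depth.} The depth is $O(1+D)$, where $D$ is the largest of $2q$ counts:
  the $q$ list lengths and the numbers of visits of the $q$ loops. Reveal
  $r_q,r_{q-1},\dots,r_1$ in this order. Index $i$ joins list $b$ exactly when
  $r_i\equiv b\pmod q$. Loop $j$ visits $i$ exactly when $i<j$ and $r_i$ equals
  the value that $y_j$ has after the visits to indices above $i$; this value is
  determined by $r_{i+1},\dots,r_q$. So by~\eqref{eq:key}, for each of the
  counts $X$, revealing $r_i$ adds one to $X$ with conditional probability at
  most $2/(q-i+1)$, and otherwise adds nothing. Therefore
  \[
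    \E\,2^X\ \le\ \prod_{k=1}^q\Bigl(1+\frac2k\Bigr)
    \ =\ \frac{(q+1)(q+2)}2\ \le\ 3q^2 .
  \]
  Summing over the $2q$ counts gives $\E\,2^D\le6q^3\le6W^3$. Jensen's
  inequality yields $\E D\le\log(6W^3)$, and Markov's inequality yields
  $\Prob[D\ge\log(6W^3)+c\log W]\le W^{-c}$.
\end{proof}

\subsection{Handling Minibatch Arrival}

Initially, each comb draws its offset with \Unif{} and holds only dummies. A
minibatch $B$ of $n$ elements increases every age by $n$, and we let the teeth
move along with the elements. All combs, including the buffer, do the following
in parallel. Here $m$, $c$, and $a$ are the period, length, and offset of the
comb.
\begin{enumerate}[label=Step~\roman*:,leftmargin=4em,topsep=2pt]
\item Let the new offset be the $a'\in[m]$ with $a'\equiv a+n\pmod m$.
\item Fill a new array in parallel. For each new tooth $g$, copy $B[-g]$ if
  $g\le n$, and otherwise copy the element at the old tooth $g-n$.
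\end{enumerate}

\begin{lemma}
  \label{lem:insert}
  These steps update each comb correctly in $O(c)$ work and $O(1)$ depth, and
  they preserve~\eqref{eq:inv}.
\end{lemma}

\begin{proof}
  If $g>n$, the element now at age $g$ had age $g-n$. This number lies in $[cm]$
  and is congruent to $a$ modulo $m$, so it was indeed a tooth. Each cell is
  thus filled in constant time. The map $a\mapsto a'$ is a fixed bijection of
  $[m]$, so the offsets remain independent and uniform.
\end{proof}

\subsection{Total Cost of \swor}

The lengths of all the combs add up to
\[
  2s+6s\bigl(1+\lfloor\log(W/s)\rfloor\bigr)=O(s+s\log(W/s)).
\]
This bounds the space and the initialization work, and with
Lemma~\ref{lem:insert} it gives part~(i). Lemmas~\ref{lem:correct}
and~\ref{lem:cost} give part~(ii). The proof of Theorem~\ref{thm:main} is
complete. \qed

\section{Independent Samples from Disjoint Windows}
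\label{sec:indep}

Some applications also want the samples of non-overlapping windows to be
independent~\cite{BOZ09}. This is not part of Theorem~\ref{thm:main}, but it can
be had by renewing the combs from time to time.

\begin{proposition}
  With the bounds of Theorem~\ref{thm:main}, one can also ensure that queries
  whose windows are pairwise disjoint parts of the stream receive mutually
  independent answers.
\end{proposition}

\begin{proof}
  For each period $m$, cut the stream into consecutive blocks of $m$ elements.
  Call a block \emph{live} if it contains an element of age at most $3m$. At
  most four blocks per period are live at a time. Give each live block its own
  copy of the $2s$ combs with period $m$. The copy is initialized, with fresh
  offsets, just before we insert the minibatch containing the block's first
  element, and it is discarded when the block ceases to be live. A block that is
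  not live after that insertion never becomes live, and is skipped. Space and
  insertion work grow by a constant factor.

  When $\Draw(j,w)$ selects period $m$, let it use the copy belonging to the
  block that contains the oldest element of the window. This block is live
  because $w<3m$, and its combs have seen the entire window. So the proofs in
  Section~\ref{sec:main} apply unchanged.

  If two disjoint windows both use period $m$, each has at least $m$ elements.
  Their oldest elements are then at least $m$ positions apart, and lie in
  different blocks. Hence the answers are functions of disjoint sets of initial
  offsets and calls to \Unif{}, and are mutually independent.
\end{proof}

\section{Conclusion}

We proved the sliding-window theorem of Tangwongsan and Tirthapura from two
elementary parts: random residue classes with doubling periods, and a partial
shuffle evaluated at query time. Making the samples distinct at query time,
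rather than in storage, is what reduces insertion to copying. The query is now
the only operation whose cost is random, and it would be interesting to make its
bounds worst-case by equally simple means.

\end{document}
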